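\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Measuring the codimension three singularities of smoothable Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Naber conjectured that the $\epsilon$-singular stratum of codimension $c$ of an
Alexandrov space has measure $O(\epsilon^{1-c})$. We prove this rate, and its stronger
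summable form, in codimension three for all noncollapsed limits of Riemannian manifolds
with sectional curvature bounded below. The proof pairs the Einstein tensor with the
Hessian of a semiconcave function. Our constant depends on the dimension and on a lower
volume bound, whereas the conjectured one depends on the dimension alone.
\end{abstract}

\section{Smoothable spaces and their singularities}

Let $X$ be an Alexandrov space of dimension $n\ge3$ and curvature $\ge-1$. We call it
{\em smoothable} if it is the pointed Gromov--Hausdorff limit of complete Riemannian
manifolds of the same dimension with sectional curvature $\ge-1$. Convex hypersurfaces
and doubles of convex bodies are examples. The singular points of such a space may be
dense.

Distances are written $|xy|$, and $d_x$ is the distance function from $x$. On the
Euclidean cone $C(\Sigma)$ over a space $\Sigma$, we put
$\langle r\zeta,r'\xi\rangle=rr'\cos|\zeta\xi|$. A function is $\lambda$-concave if its
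second derivative along every unit speed geodesic is at most $\lambda$.

The stratum $S^k$ consists of the points $p$ whose tangent cone $T_p$ does not split off
$\R^{k+1}$. Its Hausdorff dimension is at most $k$, see \cite{BGP}, and we set
$S^{-1}=\emptyset$. There are two ways to measure the strength of a singularity.
\begin{itemize}
\item If $p\in S^k\setminus S^{k-1}$, then $T_p=\R^k\times C(\Sigma)$, where the
{\em link} $\Sigma$ has dimension $n-k-1$, curvature $\ge1$ and diameter $<\pi$. The
{\em angular defect} of $p$ is
$$\sigma(p)=\pi-\diam\Sigma .$$
\item Following Li \& Naber \cite{LN}, a ball $B_r(p)$ is $(k+1,\epsilon)$-splitting if it
lies within Gromov--Hausdorff distance $\epsilon r$ of a ball of radius $r$ in some metric
product $\R^{k+1}\times Z$. The set $S^k_\epsilon$ consists of the points for which this
fails at every radius $0<r\le1$.
\end{itemize}
Let $\varepsilon_k(p)$ be the infimum of those $\epsilon$ for which $p\notin S^k_\epsilon$.
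This function is upper semicontinuous, it vanishes outside $S^k$, and
\begin{equation}\label{eq:incl}
\{\varepsilon_k>\epsilon\}\subset S^k_\epsilon\subset\{\varepsilon_k\ge\epsilon\}.
\end{equation}

\section{Results}

Li \& Naber proved that $\HH^k(S^k_\epsilon\cap B_1(o))\le C(n,\epsilon)$ in every
Alexandrov space with curvature $\ge-1$. In the introduction of \cite{LN}, they conjectured
the dependence on $\epsilon$ in two forms. With $\epsilon_i=2^{-i}$, these read
\begin{eqnarray}
\HH^k\left(S^k_\epsilon\cap B_1(o)\right)&\le&C\,\epsilon^{1-(n-k)},\label{eq:LN1}\\
\sum_{i\ge0}\epsilon_{i+1}^{\,n-k-1}\,
\HH^k\left((S^k_{\epsilon_{i+1}}\setminus S^k_{\epsilon_i})\cap B_1(o)\right)&\le&C,
\label{eq:LN2}
\end{eqnarray}
where $C=C(n)$. When $k=n-2$, these are bounds on curvature, of Gauss--Bonnet type. We
treat the next stratum, which is negligible for the curvature measure.

\begin{thm}\label{th:main}
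Let $X$ be a smoothable Alexandrov space of dimension $n\ge3$ and curvature $\ge-1$.
Assume that $\HH^n(B_1(o))\ge v>0$, and set $k=n-3$. Then
\begin{equation}\label{eq:main}
\int_{(S^k\setminus S^{k-1})\cap B_1(o)}\sigma(p)^2\,d\HH^k(p)\le C(n,v),
\end{equation}
where the left-hand side is an upper integral.
\end{thm}

\begin{cor}\label{c:LN}
Under the same assumptions, (\ref{eq:LN1}) and (\ref{eq:LN2}) hold for $k=n-3$ with
$C=C(n,v)$. If $n=3$, they hold for each of $k=0,1,2$. In particular, a smoothable
three-dimensional space has at most $C(v)\,\epsilon^{-2}$ points of $S^0_\epsilon$ in
$B_1(o)$.
\end{cor}

\paragraph{Comments.}
\begin{itemize}
\item This does not settle the whole conjecture. We do not treat codimension four or more,
we assume smoothability, and our constant depends on $v$.
\item Nothing is assumed about the size of the singularities. The space need not be close to
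Euclidean, and weak singularities may accumulate at strong ones.
\item The exponent $2$ in (\ref{eq:main}) cannot be lowered. Let $K\subset\R^3$ be the convex
hull of a maximal $2\epsilon$-separated subset of the unit sphere. It has at least
$c\,\epsilon^{-2}$ vertices, and at each of them the directions of $K$ lie in a cap of radius
$\frac\pi2-\epsilon$. In the double of $K$, every vertex thus has $\sigma\ge2\epsilon$. A
product with $\R^{n-3}$ gives the example in dimension $n$.
\end{itemize}

The bound of \cite{LN} holds for all strata and is independent of the volume, but it gives
no rate. Petrunin \cite{Pet} bounded the integral of the scalar curvature under a lower
bound on sectional curvature. Lebedeva \& Petrunin \cite{LP} showed that the curvature of a
smoothing converges to a measure, which they computed on the stratum of codimension two.
For smoothable spaces, this yields the conjectured rate when $k=n-2$. Further work on
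curvature measures of singular spaces is due to N.~Li \cite{Li}. Such measures vanish on
$S^{n-3}$, and we know of no earlier bound with the conjectured rate for this stratum.

We use the theorems of \cite{Pet} and \cite{LP} as they stand. The merging of vertices in
Section \ref{s:link} is a classical operation of Alexandrov, and its use along a cut locus
goes back to Aronov \& O'Rourke \cite{AO}. In flat space, estimates at the nodes of a positive
divergence-free tensor carried by a graph were obtained by Serre \cite{Ser}.

\paragraph{Plan of the paper.}
In Section \ref{s:E}, we build from the Einstein tensor a measure $\mu$ on $X$ of bounded
mass. Section \ref{s:tools} identifies the scalar curvature of a tangent cone and compares
$\varepsilon_k$ with $\sigma$. The density of $\mu$ at a singular point is an average of an
explicit function $m$ on the link. Section \ref{s:link} shows that $m$ is at least of order
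$\sigma^2$ outside a small set. In Section \ref{s:dens}, we compute the density and conclude.

\section{The Einstein tensor}\label{s:E}

\subsection{The polyhedral picture}

This paragraph only explains the quantities that appear later. In a closed polyhedral
$3$-manifold of non-negative curvature, the Einstein tensor is carried by the edges. An edge
$e$ with angle defect $\theta_e$ acts as a string of tension $\theta_e$. Let $G$ be
$\lambda$-concave. Integrating $G''\le\lambda$ along the edges, we get
$$-\sum_p\sum_{e\ni p}\theta_e\,dG_p(\tau_e)\le\lambda\sum_e\theta_e\,{\rm length}(e),$$
where $\tau_e$ is the direction of $e$ at the vertex $p$. When $G=\frac12d_q^2$ and $\xi$ is
the direction from $p$ to $q$, the contribution of $p$ is $|pq|\,m(\xi)$, with
$$m(\xi)=\sum_{e\ni p}\theta_e\cos|\xi\tau_e|.$$
In a flat background, $m$ would be a component of the resultant force, hence zero. It is the
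curvature of the link that makes it positive.

\subsection{Smooth manifolds}

Let $(M,g)$ be complete, of dimension $n$, with sectional curvature $\ge-\kappa$, where
$0\le\kappa\le1$. Define
$$E=\frac12\,\Sc\,g-\Ric,\qquad T=E+\binom{n-1}2\kappa\,g .$$
For a unit vector $w$, $E(w,w)$ is the sum of the sectional curvatures of the coordinate
planes in an orthonormal basis of $w^\bot$. Hence $T\ge0$. The Bianchi identity gives
${\rm div}\,T=0$. If $G$ is smooth and $\chi$ is Lipschitz with compact support, we thus have
\begin{equation}\label{eq:vir}
\int\chi\,T:(\lambda g-\nabla^2G)=\lambda\int\chi\,\tr T+\int T(\nabla G,\nabla\chi).
\end{equation}

Petrunin's theorem \cite{Pet} says that $\int_{B_1}\Sc\le C(n)$ for every unit ball. Because of
the lower bound on curvature, a covering argument gives
\begin{equation}\label{eq:pet}
\int_{B_R}|{\rm Rm}|\le C(n,R).
\end{equation}

We shall also smooth semiconcave functions. By Greene \& Wu \cite{GW}, on a compact set, a
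$\lambda$-concave function is a uniform limit of smooth functions, with an arbitrarily small
loss in $\lambda$ and in the local Lipschitz constants.

\subsection{The limit measure}\label{ss:mu}

From now on $X$, $o$ and $v$ are as in Theorem \ref{th:main}, and $(M_i,o_i)\to(X,o)$ is a
smoothing. Put
$$G(x)=\frac1{\HH^n(B_1(o))}\int_{B_1(o)}\frac12|xq|^2\,d\HH^n(q).$$
The same formula defines functions on $M_i$. They converge to $G$, since volume measures
converge in the absence of collapse \cite{BGP}. By Hessian comparison and smoothing, we obtain
smooth functions $G_i\to G$ on $B_3(o_i)$ with $|\nabla G_i|\le5$ and
$\nabla^2G_i\le\lambda g$, where $\lambda=5$. Take $\kappa=1$, and define the non-negative
measures
$$\mu_i=T:(\lambda g-\nabla^2G_i)\,\vol .$$
By (\ref{eq:vir}) and (\ref{eq:pet}), $\mu_i(B_2(o_i))\le C(n)$. Along a subsequence, $\mu_i$
converges weakly to a measure $\mu$ on $B_2(o)$, and
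\begin{equation}\label{eq:mass}
\mu(B_2(o))\le C(n).
\end{equation}

\section{Tools from Alexandrov geometry}\label{s:tools}

\subsection{The scalar curvature of a tangent cone}\label{ss:sc}

We quote three results.
\begin{itemize}
\item (Lebedeva \& Petrunin \cite{LP}.) For every smoothing of an Alexandrov space, the measures
$\frac12\Sc\,\vol$ converge weakly. The limit ${\bf s}$ does not depend on the smoothing, as one
sees by interlacing two of them. On $S^{n-2}\setminus S^{n-3}$, it is a fixed positive multiple
of $(2\pi-\theta)\HH^{n-2}$, where $\theta$ is the length of the link.
\item (Kapovitch \cite{Kap}.) All iterated spaces of directions of a smoothable space are
homeomorphic to spheres.
\item (Alexandrov \cite{Al}.) A topological $2$-sphere of curvature $\ge1$ is a
Gromov--Hausdorff limit of boundaries of convex polytopes in the unit $3$-sphere.
\end{itemize}

We call {\em polyhedral sphere} a topological $2$-sphere which is locally isometric to the unit
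sphere $S^2$, except at finitely many conical vertices $\zeta$ of total angle
$2\pi-\theta_\zeta<2\pi$. It has curvature $\ge1$. Its defect measure is
$\omega=\sum\theta_\zeta\delta_\zeta$, and the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\omega(\Sigma)=4\pi-|\Sigma|,
\end{equation}
where $|\cdot|$ applied to a set stands for its area.

Let $k=n-3$ and $p\in S^k\setminus S^{k-1}$, so that $T_p=\R^k\times C(\Sigma)$. We write its
points $(z,r\zeta)$. The link $\Sigma$ is a topological sphere, hence a limit of polyhedral
spheres $\Sigma_l$ which bound convex polytopes. After extraction, their defect measures
converge to a measure $\omega$ on $\Sigma$. We claim that on $T_p$,
\begin{equation}\label{eq:s}
{\bf s}=dz\,dr\,\omega(d\zeta).
\end{equation}
Indeed, $\R^k\times C(\Sigma_l)$ is a convex polyhedral hypersurface of $\R^{n+1}$, and thus a
limit of smooth convex hypersurfaces. On these, $\frac12\Sc\,\vol$ is the second curvature
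measure, which is weakly continuous under Hausdorff convergence \cite{Sch}. On the polyhedral
hypersurface, that measure equals $dz\,dr\,\omega_l(d\zeta)$. A diagonal sequence is a smoothing
of $T_p$ for which (\ref{eq:s}) holds, and therefore (\ref{eq:s}) holds for all smoothings.

\subsection{Almost splitting at a linear rate}

\begin{lemma}\label{l:split}
Let $0\le k\le n-2$ and $p\in S^k\setminus S^{k-1}$. Then $\varepsilon_k(p)\le C\sigma(p)$, with
$C$ an absolute constant.
\end{lemma}

\bepr
We may assume that $\sigma=\sigma(p)$ is small. Since small balls about $p$ converge after
rescaling to the unit ball of $T_p$, it is enough to show that the latter is $C\sigma$-close to a
unit ball of some $\R^{k+1}\times Z$. We work first in $C(\Sigma)$.

Choose $\xi_\pm\in\Sigma$ at distance $\pi-\sigma$, and set $b_\pm=\langle\cdot,\xi_\pm\rangle$.
These are the negatives of Busemann functions. From each point $x$ starts a {\em $\pm$ray}, that
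is a ray along which $b_\pm$ grows at unit rate. Let $e_\pm$ be the directions of any two such
rays, and let $e$ be that of any shortest path from $x$ to $y$. Toponogov's theorem gives
$$\angle(e_+,e_-)\ge\pi-\sigma,\qquad b_\pm(y)-b_\pm(x)\ge|xy|\cos\angle(e,e_\pm).$$
Triangles in a space of directions have perimeter at most $2\pi$. Hence
$|\cos\angle(e,e_+)+\cos\angle(e,e_-)|\le\sigma$. Adding the two inequalities above and then
exchanging $x$ and $y$, we see that $b_++b_-$ is $\sigma$-Lipschitz. With $b=b_+$, it follows that
$$\left|\,b(y)-b(x)\mp|xy|\cos\angle(e,e_\pm)\right|\le2\sigma|xy|.$$

Call a curve {\em ascending} if it is a piece of a $+$ray, or a piece of a $-$ray run backwards.
If $\alpha$ is ascending, the first variation formula gives, for almost every $t$ with
$\alpha(t)\ne y$,
$$\left|\frac d{dt}|\alpha(t)y|-\frac{b(\alpha(t))-b(y)}{|\alpha(t)y|}\right|\le2\sigma .$$
This has two consequences.
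\begin{enumerate}
\item[(a)] If $\alpha,\beta$ are ascending, then $t\mapsto|\alpha(t)\beta(t)|$ is
$4\sigma$-Lipschitz, because the main terms of the two partial derivatives cancel.
\item[(b)] If $\alpha$ is a $+$ray, the derivative of $|\alpha y|^2-(b(\alpha)-b(y))^2$ is
bounded in modulus by $4\sigma|\alpha y|$.
\end{enumerate}

For $|x|\le3$, let $\Pi(x)$ be the point where a chosen $+$ray from $x$ meets $\{b=3\}$. Let
$s=b(y)-b(x)\ge0$, and let $x'$ be the point of that ray at time $s$. By (b), $|x'y|^2+s^2$
differs from $|xy|^2$ by at most $8\sigma|xy|^2$. By (a), $|\Pi(x)\Pi(y)|$ differs from $|x'y|$ by
at most $24\sigma$. Thus $F(z,x)=(z,b(x),\Pi(x))$ distorts distances by $O(\sigma)$.

Let $Z=\Pi(B_1)$. Given $x\in B_1$ and $|t|\le1$, follow a $+$ray or a $-$ray from $x$ for the time
$|t-b(x)|$, according to the sign of $t-b(x)$. We reach a point $y$ with $b(y)=t+O(\sigma)$, and (a)
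gives $|\Pi(x)\Pi(y)|=O(\sigma)$. If $(z,t,\Pi(x))$ lies in the unit ball about $F(0)$, the
distortion bound shows that $|(z,y)|\le1+O(\sigma)$. After a dilation of ratio $1-O(\sigma)$, $F$
is therefore an $O(\sigma)$-approximation between the unit balls of $T_p$ and $\R^{k+1}\times Z$.
\enpr

\section{The estimate on the link}\label{s:link}

Let $\Sigma$ be a polyhedral sphere, and define
\begin{equation}\label{eq:m}
m(\xi)=\int_\Sigma\cos|\xi\zeta|\,\omega(d\zeta).
\end{equation}
We shall use Toponogov's theorem in the following form: along every unit speed geodesic,
\begin{equation}\label{eq:top}
(\cos d_\xi)''+\cos d_\xi\ge0 .
\end{equation}

\begin{prop}\label{p:link}
Assume that $|\Sigma|\ge a>0$. Then $m\ge0$, and
\begin{eqnarray}
|\{m<t\max m\}|&\le&8\pi^2t\qquad\hbox{for every }t>0,\label{eq:remez}\\
\max m&\ge&c(a)\,(\pi-\diam\Sigma)^2,\qquad c(a)>0.\label{eq:max}
\end{eqnarray}
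\end{prop}

A bound for the mean of $m$ would not be enough. Near a sharp singularity, the directions that
point to distant parts of $X$ fill only a portion of the link.

\subsection{Merging two vertices}

Let $\gamma$ be a simple geodesic arc of length $<\pi$ joining two vertices $\zeta_1\ne\zeta_2$.
Put $\alpha_i=\theta_{\zeta_i}/2\in(0,\pi)$. Let $P\subset S^2$ be the convex triangle whose base
$z_1z_2$ has the length of $\gamma$ and whose base angles are $\alpha_1,\alpha_2$. Denote its apex
by $z_*$ and its angle there by $\pi-\alpha_*$.

Cut $\Sigma$ along $\gamma$, and insert two copies of $P$, glued to each other along their lateral
sides. We obtain a polyhedral sphere $\Sigma'$. The points $\zeta_1,\zeta_2$ are no longer vertices,
and there is one new vertex $\zeta_*$, of defect $2\alpha_*$. We regard $\Sigma\setminus\gamma$ as a
subset of $\Sigma'$, and we write $|\cdot\cdot|'$ and $m'$ for the distance and the function
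(\ref{eq:m}) of $\Sigma'$.

By McShane's extension theorem, $P$ has a $1$-Lipschitz retraction onto its base. Hence there is a
$1$-Lipschitz map $\Sigma'\to\Sigma$ which collapses the patch onto $\gamma$, and distances between
old points do not decrease.

The angle of $P$ at $z_*$ spans a lune. Removing $P$ from it leaves the triangle $Q$ with vertices
$z_1,z_2,-z_*$, whose exterior angles are $\alpha_1,\alpha_2,\alpha_*$. Its polar triangle
$$Q^\circ=\{x\in S^2:\ x\cdot y\ge0\ \hbox{ for all }y\in Q\}$$
has sides of lengths $\alpha_1,\alpha_2,\alpha_*$, with inner normals $z_1,z_2,-z_*$. The divergence
theorem in the solid sector over $Q^\circ$ gives
$$W:=\alpha_1z_1+\alpha_2z_2-\alpha_*z_*=2\int_{Q^\circ}x\,dA(x).$$
For $x\in Q^\circ$, the hemisphere centered at $x$ contains $Q$. Therefore
\begin{equation}\label{eq:W}
2|Q^\circ|\sin\dist(y,\partial Q)\le y\cdot W\le2|Q^\circ|\qquad\hbox{for all }y\in Q .
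\end{equation}

\begin{lemma}\label{l:merge}
We have $m\ge m'$ on $\Sigma\setminus\gamma$. For every measurable set
$U\subset\Sigma\setminus\gamma$,
$$\int_U(m-m')\,dA\ge\frac{|Q^\circ|\,|U|^2}{2\pi^2}\,.$$
\end{lemma}

\bepr
Let $\xi\in\Sigma\setminus\gamma$. A shortest path of $\Sigma'$ from $\zeta_*$ to $\xi$ starts in one
of the two copies of $P$. Let $y(\xi)$ be the endpoint of the arc of $S^2$ which starts from $z_*$ in
the same direction and has the same length. The path leaves the patch, so $y(\xi)\in Q$.

Apply (\ref{eq:top}) in $\Sigma'$ along the lateral sides of the patch. Together with the first
variation formula at $\zeta_*$, it gives
$$\cos|\xi\zeta_i|\ge\cos|\xi\zeta_i|'\ge y(\xi)\cdot z_i,\qquad i=1,2,$$
while $\cos|\xi\zeta_*|'=y(\xi)\cdot z_*$. The other vertices contribute to $m$ at least as much as
to $m'$. Thus
$$m(\xi)-m'(\xi)\ge2\,y(\xi)\cdot W\ge4|Q^\circ|\sin\dist(y(\xi),\partial Q)\ge0.$$

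The map $\xi\mapsto y(\xi)$ is almost everywhere locally isometric and at most two-to-one. The
perimeter of $Q$ is at most $2\pi$. So the set where $\dist(y(\xi),\partial Q)<t$ has area at most
$4\pi t$. Take $t=|U|/8\pi\le\frac12$. On at least half of $U$, we then have
$m-m'\ge4|Q^\circ|\cdot2t/\pi$, and the lemma follows.
\enpr

\subsection{Choice of the two vertices}

\begin{lemma}\label{l:cherry}
Suppose that $\Sigma$ has at least three vertices. Let $\xi_0$ be a point which is not a vertex and
is joined to each vertex by a unique shortest path. Then $\zeta_1,\zeta_2$ and $\gamma$ can be chosen
so that $\xi_0\notin\gamma$ and
$$m(\xi_0)-m'(\xi_0)\le4|Q^\circ| .$$
\end{lemma}

\bepr
We have $\diam\Sigma<\pi$, for otherwise $\Sigma$ would be a suspension, with at most two vertices.
In particular, no shortest path reaches a conjugate point. As for Euclidean polyhedra \cite{AO}, the
cut locus of $\xi_0$ is a finite tree with geodesic edges, and its leaves are the vertices of
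$\Sigma$. The edge that leaves a vertex is opposite to the shortest path from that vertex to $\xi_0$.
At any other point of the tree, the edges bisect the angles between consecutive shortest paths to
$\xi_0$.

The tree has at least three leaves. So there is a branch point $x$ at which two consecutive edges end
in leaves, say $\zeta_1$ and $\zeta_2$. The shortest paths from $\xi_0$ to the points of the edge
$\zeta_ix$ sweep out two congruent spherical triangles, one on each side. Their angles at $\zeta_i$
equal $\pi-\alpha_i$. Call $\phi_i$ and $\psi_i$ their angles at $\xi_0$ and $x$.

The union of these two triangles is a digon with angles $2\phi_i$ and $2\psi_i$. The two digons share
a side and have disjoint interiors. They leave room for a further sector at both ends, since at least
three shortest paths join $\xi_0$ to $x$. Hence $\phi_1+\phi_2<\pi$ and $\psi_1+\psi_2<\pi$. The two
triangles adjacent to the common side thus form a convex spherical quadrilateral
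$\xi_0\zeta_1x\zeta_2$. We take for $\gamma$ its diagonal $\zeta_1\zeta_2$, whose length is $<\pi$.

The shortest paths from $\xi_0$ to the other vertices do not meet $\gamma$. These vertices therefore
contribute equally to $m(\xi_0)$ and $m'(\xi_0)$. Place the triangle $\xi_0\zeta_1\zeta_2$ in $S^2$
on the base $z_1z_2$, on the side opposite to $P$, and call $y_0$ its apex. Its base angles are less
than $\pi-\alpha_1$ and $\pi-\alpha_2$, so that $y_0\in Q$. The arc from $y_0$ to $z_*$ crosses the
base, and so it corresponds to a path in $\Sigma'$. We obtain
$$\cos|\xi_0\zeta_i|=y_0\cdot z_i,\qquad\cos|\xi_0\zeta_*|'\ge y_0\cdot z_* .$$
Thus $m(\xi_0)-m'(\xi_0)\le2\,y_0\cdot W$, and we conclude with (\ref{eq:W}).
\enpr

We now prove, by induction on the number of vertices, that $m\ge0$ and
\begin{equation}\label{eq:ind}
\int_Um\,dA\ge\frac{|U|^2}{8\pi^2}\,m(\xi_0)
\end{equation}
for every point $\xi_0$ and every measurable set $U$. With at most two vertices, $\Sigma$ is $S^2$ or
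the suspension of a circle, and $m\equiv0$. Otherwise, by continuity, we may take $\xi_0$ as in Lemma
\ref{l:cherry}. The two lemmas give $m\ge m'$ and
$$\int_U(m-m')\,dA\ge\frac{|U|^2}{8\pi^2}\,(m-m')(\xi_0).$$
Since $\Sigma'$ has fewer vertices, we may add (\ref{eq:ind}) for $\Sigma'$, which completes the
induction. Choosing for $\xi_0$ a maximum point and $U=\{m<t\max m\}$, we obtain (\ref{eq:remez}).

\subsection{The maximum of $m$}

It remains to prove (\ref{eq:max}). Write $\sigma=\pi-\diam\Sigma$, which we may assume positive. Let
$\delta=4\pi-|\Sigma|$ and $I(\zeta)=\int\cos d_\zeta\,dA$. Then $\int m\,dA=\int I\,d\omega$. By
(\ref{eq:GB}), it is enough to show that
\begin{equation}\label{eq:dI}
\delta\,I(\zeta)\ge c(a)\,\sigma^2\qquad\hbox{for every }\zeta\in\Sigma .
\end{equation}

Let $\beta_\zeta$ be the image, under the cut distance, of the length measure on the circle of
directions at $\zeta$. We add an atom at $0$ so that the total mass is $2\pi$. In polar coordinates,
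\begin{equation}\label{eq:polar}
|\Sigma|=\int(1-\cos t)\,d\beta_\zeta,\qquad\delta=\int(1+\cos t)\,d\beta_\zeta,\qquad
I(\zeta)=\frac12\int\sin^2t\,d\beta_\zeta .
\end{equation}
In particular $I\le\delta$. Let $\eta$ be a farthest point from $\zeta$, at distance $D\le\pi-\sigma$.
If $D\le\frac\pi2$, then $I(\zeta)\ge a/2$ and $\delta\ge2\pi$, and (\ref{eq:dI}) is clear. We assume
from now on that $D>\frac\pi2$.

By (\ref{eq:top}), $L_\zeta=\Delta\cos d_\zeta+2\cos d_\zeta$ is a non-negative measure. Its mass is
$2I(\zeta)$. For almost every $r\le1$, the divergence theorem and (\ref{eq:polar}) give
\begin{equation}\label{eq:Leta}
L_\eta(B_r(\eta))=\int_{t<r}\sin^2t\,d\beta_\eta\le\delta r^2 .
\end{equation}

Consider $w=\cos d_\zeta+|\cos D|\cos d_\eta$ along the shortest path that leaves $\eta$ in a direction
$e$. Let $\vartheta(e)$ be the angle from $e$ to the nearest direction of a shortest path to $\zeta$.
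Since $\eta$ is farthest, $\vartheta\le\frac\pi2$. We have $w(0)=0$, $w'(0)=\sin D\cos\vartheta\ge0$ and
$w''+w\ge0$. Hence, for $s\le1$,
$$w\ge0,\qquad w'(s)\ge\cos s\,\sin D\,\cos\vartheta .$$
Let $\Theta_r$ be the set of directions at $\eta$ whose cut distance is at least $r$. Integrating
$\Delta w+2w$ over $B_r(\eta)$ and using (\ref{eq:Leta}), we get for almost every $r\le1$
$$2I(\zeta)+\delta r^2\ge\sin r\,\cos r\,\sin D\int_{\Theta_r}\cos\vartheta(e)\,de .$$

By (\ref{eq:polar}), $a\le\pi r^2+2\,{\rm length}(\Theta_r)$. Thus $\Theta_r$ has length at least $a/4$
when $r\le r_0:=\min(1,\sqrt{a/2\pi})$. On the other hand, the directions to $\zeta$ cut the circle of
directions into gaps of length at most $\pi$. For $t\le\pi/8$, at most two gaps are as long as $\pi-2t$,
and so $\{\vartheta\ge\frac\pi2-t\}$ has length at most $4t$. Take $t=a/32$. The integral above is then at
least $\frac a8\sin\frac a{32}$. Since $\sin D\ge2\sigma/\pi$, there is $c_1=c_1(a)>0$ such that
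$$2I(\zeta)+\delta r^2\ge c_1\sigma r\qquad\hbox{for all }r\le r_0 .$$

With $r=r_0$ and $I\le\delta$, this gives $3\delta\ge c_1\sigma r_0$. The value
$r=c_1r_0^2\sigma/3\delta$ is therefore admissible. It satisfies $\delta r^2\le\frac13c_1\sigma r$, whence
$$\delta\,I(\zeta)\ge\frac19\,c_1^2r_0^2\,\sigma^2 .$$
This proves (\ref{eq:dI}) and Proposition \ref{p:link}.

\paragraph{General links.}
Let $\Sigma$ and $\omega$ be as in Paragraph \ref{ss:sc}, and define $m$ by (\ref{eq:m}). The corresponding
functions on $\Sigma_l$ converge uniformly to $m$, and the area measures converge weakly. Proposition
\ref{p:link} thus holds for $\Sigma$, with $c(a/2)$ in place of $c(a)$.

\section{The density estimate}\label{s:dens}

Set $k=n-3$, and fix $p\in(S^k\setminus S^{k-1})\cap B_1(o)$. We shall prove that the measure of Paragraph
\ref{ss:mu} satisfies
\begin{equation}\label{eq:dens}
\limsup_{r\to0}\frac{\mu(\bar B_r(p))}{r^k}\ge c(n,v)\,\sigma(p)^2 .
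\end{equation}

\subsection{Blow-up}

Almost every $q\in X$ is joined to $p$ by a unique shortest path. Let $\nu$ be the image of the normalized
volume of $B_1(o)$ under $\log_p$. It is a probability measure on the ball of radius $2$ of $T_p$. By
Toponogov's theorem, $\log_p$ reduces distances in $B_2(p)$ by at most a fixed factor, so that
\begin{equation}\label{eq:nu}
\nu\le\frac{C(n)}v\,\HH^n .
\end{equation}
The differential of $G$ at $p$ is the homogeneous function
\begin{equation}\label{eq:u}
u(z,r\zeta)=-\int\left(z\cdot z'+rr'\cos|\zeta\xi|\right)d\nu(z',r'\xi).
\end{equation}

Take $r_j\to0$, and points $p_i\in M_i$ converging to $p$. Let $N_j$ be the manifold $M_{i(j)}$ with
distances divided by $r_j$, pointed at $p_{i(j)}$. If $i(j)\to\infty$ fast enough, the following hold.
\begin{itemize}
\item $N_j$ is a smoothing of $T_p$, with sectional curvature $\ge-r_j^2$.
\item The functions $u_j=(G_{i(j)}-G_{i(j)}(p_{i(j)}))/r_j$ are $5$-Lipschitz and converge locally uniformly
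to $u$. They satisfy $\nabla^2u_j\le\lambda r_jg$.
\item Let $T_j$ be the tensor $T$ of $N_j$ with $\kappa=r_j^2$. The measure
$$\tilde\mu_j=T_j:(\lambda r_jg-\nabla^2u_j)\,\vol$$
equals $r_j^{-k}\mu_{i(j)}$, and $\tilde\mu_j(\bar B_1)\le r_j^{-k}\mu(\bar B_{r_j}(p))+o(1)$.
\end{itemize}
In this section, $B_R$ is the ball about the base point of $N_j$.

Let $\rho$ be the distance to the origin of $T_p$, and $f=\rho^2/2$. Smoothing half the squared distance to the
base point, we obtain functions $f_j\to f$ on $B_3$ with
$$A_j:=(1+\eta_j)g-\nabla^2f_j\ge0,\qquad\eta_j\to0,\qquad|\nabla f_j|\le\rho+o(1).$$
Every point of $T_p$ lies on a ray from the origin. Comparing the increments of $f_j$ along such rays with the
upper bound on its Hessian, we find that $|\nabla f_j|\to\rho$ uniformly on $B_2$.

For the same reason, $s_j=\dist(\cdot,N_j\setminus B_4)$ converges to $4-\rho$ on $B_3$. The function
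$-\frac12(4-s_j)_+^2$ is a concave non-decreasing function of $s_j$. After smoothing, it provides functions
$h_j\to-f$ on $B_3$ with $\nabla^2h_j\le\Lambda g$, where $\Lambda$ is fixed. The sum $w_j=f_j+h_j$ tends to
zero uniformly and has a Hessian bounded above. Following the geodesic in the direction $-\nabla w_j$, we see
that
\begin{equation}\label{eq:gradw}
\nabla w_j\to0\qquad\hbox{uniformly on }B_2 .
\end{equation}

\subsection{Two limits}

\begin{lemma}\label{l:ric}
We have $\int_{B_1}|\Ric(\nabla f_j,\cdot)|\to0$.
\end{lemma}

\bepr
Let $\psi\ge0$ be smooth, with support in $(-\infty,2)$. Then
$$\int\psi(f_j)\,\tr A_j=\int\left(n(1+\eta_j)\psi(f_j)+\psi'(f_j)|\nabla f_j|^2\right)
\longrightarrow\int_{T_p}\left(n\psi(f)+2f\psi'(f)\right)d\HH^n .$$
The limit vanishes because $T_p$ is a cone. So $\tr A_j\to0$ in $L^1(B_{3/2})$.

The tensor $P_j=(\tr A_j)g-A_j$ is non-negative and tends to zero in $L^1(B_{3/2})$. The Ricci identity gives
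${\rm div}\,P_j=\Ric(\nabla f_j,\cdot)$. Let $\chi$ be a $3$-Lipschitz cut-off, equal to $1$ on $B_1$ and
supported in $B_{3/2}$. Integration by parts gives
$$\int\chi\,\Ric(\nabla f_j,\nabla f_j)=-\int\chi\,P_j:\nabla^2f_j+o(1)=\int\chi\,P_j:A_j+o(1).$$
Since $\nabla^2h_j\le\Lambda g$, we have $0\le A_j\le(1+\eta_j+\Lambda)g-\nabla^2w_j$. A second integration by
parts yields
$$0\le\int\chi\,P_j:A_j\le-\int\chi\,P_j:\nabla^2w_j+o(1)=\int\chi\,\Ric(\nabla f_j,\nabla w_j)+o(1).$$
The last integral tends to zero, by (\ref{eq:pet}) and (\ref{eq:gradw}). Thus
$\int\chi\,\Ric(\nabla f_j,\nabla f_j)\to0$. The tensor $\Ric+(n-1)r_j^2g$ is non-negative, and its trace is
bounded in $L^1(B_2)$. The Cauchy--Schwarz inequality completes the proof.
\enpr

\begin{lemma}\label{l:euler}
We have $\langle\nabla u_j,\nabla f_j\rangle\to u$ uniformly on $\{\frac14\le\rho\le1\}$.
\end{lemma}

\bepr
Let $x_j\to x$ with $\frac14\le\rho(x)\le1$. Let $\gamma_j$ be the unit speed geodesic through $x_j$ in the
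direction of $\nabla f_j$. Both $f_j$ and $h_j=w_j-f_j$ have Hessians bounded above. With (\ref{eq:gradw}), this
gives
$$f_j(\gamma_j(s))=f_j(x_j)+s\,|\nabla f_j(x_j)|+O(s^2)+o(1)$$
for small $s$ of either sign. Every limit $\gamma$ of these curves is $1$-Lipschitz and satisfies
$\rho(\gamma(s))=\rho(x)+s+O(s^2)$. By the law of cosines in the cone, $\gamma(s)$ lies within $O(|s|^{3/2})$ of
the point $(1+s/\rho(x))x$. Since $u$ is Lipschitz and homogeneous, $u\circ\gamma$ is differentiable at $0$, with
derivative $u(x)/\rho(x)$.

The functions $u_j\circ\gamma_j$ are $\lambda r_j$-concave and converge to $u\circ\gamma$. Their derivatives at
$0$ therefore tend to $u(x)/\rho(x)$. It remains to multiply by $|\nabla f_j(x_j)|\to\rho(x)$.
\enpr

\subsection{End of the proofs}

Choose a smooth function $0\le\phi\le1$, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac13,\infty)$.
Apply (\ref{eq:vir}) on $N_j$, with $\chi=\phi(f_j)$ and $\lambda r_j$ in place of $\lambda$. Using
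(\ref{eq:pet}) and Lemmas \ref{l:ric} and \ref{l:euler}, we obtain
\begin{eqnarray*}
\int\phi(f_j)\,d\tilde\mu_j&=&\int\phi'(f_j)\left(\frac12\Sc\,\langle\nabla u_j,\nabla f_j\rangle
-\Ric(\nabla u_j,\nabla f_j)\right)+o(1)\\
&\longrightarrow&\int_{T_p}\phi'(f)\,u\,d{\bf s}.
\end{eqnarray*}
We insert (\ref{eq:s}) and (\ref{eq:u}). The part of $u$ which is linear in $z$ integrates to zero by symmetry.
Moreover,
$$\int_0^\infty\phi'\left(\frac{|z|^2+r^2}2\right)r\,dr=-\phi\left(\frac{|z|^2}2\right).$$
The limit thus equals
\begin{equation}\label{eq:lim}
c_k\int r'\,m(\xi)\,d\nu(z',r'\xi),\qquad c_k=\int_{\R^k}\phi\left(\frac{|z|^2}2\right)dz>0,
\end{equation}
where $c_0=1$. This is a lower bound for the left-hand side of (\ref{eq:dens}).

The volume of $T_p$ is $dz\,r^2dr\,dA$. By (\ref{eq:nu}), for $t>0$ and any measurable $V\subset\Sigma$,
$$\nu\{r'<t\}\le\frac{C(n)}v\,t^3,\qquad\nu\{\xi\in V\}\le\frac{C(n)}v\,|V| .$$
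Taking $V=\Sigma$ shows that $|\Sigma|\ge c(n)v$. Now take $V=\{m<t\max m\}$. By (\ref{eq:remez}), there is
$t=t(n,v)>0$ such that, on a set of $\nu$-measure at least $\frac12$, we have both $r'\ge t$ and
$m(\xi)\ge t\max m$. Since $m\ge0$ everywhere, (\ref{eq:lim}) is at least $\frac12c_kt^2\max m$. Together with
(\ref{eq:max}), this proves (\ref{eq:dens}).

\paragraph{Proof of Theorem \ref{th:main}.}
Let $\Theta(p)$ denote the left-hand side of (\ref{eq:dens}), which is a Borel function on $B_1(o)$. By the
density theorem for Hausdorff measures \cite[Section 2.4]{AT}, every Borel set $F\subset\{\Theta\ge t\}$ satisfies
$t\,\HH^k(F)\le C(k)\mu(F)$. Summing over the dyadic level sets of $\Theta$ and using (\ref{eq:mass}), we get
$$\int_{B_1(o)}\Theta\,d\HH^k\le C(n).$$
Now (\ref{eq:main}) follows from (\ref{eq:dens}).
\enpr

\paragraph{Proof of Corollary \ref{c:LN}.}
Let $k=n-3$. The function $\varepsilon_k$ vanishes outside $S^k$, and $\HH^k(S^{k-1})=0$. Lemma \ref{l:split} and
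Theorem \ref{th:main} therefore give
$$\int_{B_1(o)}\varepsilon_k^{\,n-k-1}\,d\HH^k\le C(n,v).$$
By (\ref{eq:incl}), this implies (\ref{eq:LN1}). It also implies (\ref{eq:LN2}), because the $i$-th set there is
contained in $\{\epsilon_{i+1}\le\varepsilon_k\le\epsilon_i\}$, and each point belongs to at most two of these
Borel sets.

The same integral bound holds for $k=n-2$. In that case $\sigma=\pi-\theta/2$, and we combine Lemma \ref{l:split}
with (\ref{eq:pet}) and the formula of \cite{LP} recalled in Paragraph \ref{ss:sc}. Finally, a smoothable space has
no boundary, so that $S^{n-1}=S^{n-2}$ and this set is $\HH^{n-1}$-negligible. When $n=3$, this covers $k=0,1,2$.
\enpr

\end{document}
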